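\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fW}{\mathsf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\diag}{diag}
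\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Stability for Convolution Type Operators]
{A Short Proof of the Stability Criterion for Convolution Type
Operators on $L^p(\R)$ with Symbols Generated by $PC$ and $SO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 65R20; Secondary 45E10, 47B35, 47L80, 65J10}
\keywords{Finite section method, stability, slowly oscillating function,
Fourier multiplier, weak convergence, partition of unity}

\begin{abstract}
We give a short proof of the stability criterion for the Banach algebra of
sequences on $L^p(\R)$, $1<p<\infty$, generated by the finite section
projections, piecewise continuous multiplications, and convolutions with
piecewise continuous and slowly oscillating symbols. The proof rests on weak
convergence and two partitions of unity. For $p=2$ it gives the theorem of
Karlovich, Mascarenhas, and Santos exactly as stated. For $p\ne2$ we show by
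examples that one of the three conditions in that theorem is not necessary.
We prove the theorem with this condition corrected, and the corrected
condition turns out to be redundant.
\end{abstract}

\maketitle

\section{Introduction}
Fix $p\in(1,\infty)$, put $q:=p/(p-1)$, and write $\cB$ for the algebra of
bounded operators on $L^p(\R)$. For $\tau>0$, let $P_\tau$ be the multiplication
by the characteristic function of $(-\tau,\tau)$, and let $Q_\tau:=I-P_\tau$.
The \textit{finite section method} replaces an equation $Au=f$ by the equations
\[
(P_\tau AP_\tau+Q_\tau)u_\tau=f.
\]
It \textit{applies} to $A\in\cB$ if, from some $\tau$ on, these are uniquely
solvable for all $f$, and $u_\tau$ converges in norm to a solution of $Au=f$.

The bounded families $\bA=(A_\tau)_{\tau>0}\subset\cB$, traditionally called
sequences, form a Banach algebra $\cE$ under the supremum norm. A sequence is
\textit{stable} if for large $\tau$ the inverses $A_\tau^{-1}$ exist and are
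uniformly bounded. By Polski's theorem \cite[Proposition~1.1]{HRS95}, the method
applies to $A$ precisely when $A$ is invertible and $(P_\tau AP_\tau+Q_\tau)$ is
stable. We study stability in the closed subalgebra $\cA\subset\cE$ generated by
$\bP:=(P_\tau)$ and the constant sequences $(aI)$, $a\in PC$, and $(W^0(b))$,
$b\in[PC_p,SO_p]$. The notation is explained in Section~\ref{sec:multipliers}.

Roch, Santos, and Silbermann treated piecewise continuous symbols in
\cite{RSS97} for $p=2$ and in \cite{RSS10} for general $p$. Karlovich,
Mascarenhas, and Santos added slowly oscillating symbols. Their main theorem
\cite[Theorem~11.1]{KMS10} asserts that $\bA\in\cA$ is stable if and only if
\begin{enumerate}
\item[(a)] three limit operators $\fW_{-1}(\bA)$, $\fW_0(\bA)$, $\fW_1(\bA)$ are
invertible;
\item[(b)] the limit operators $\fH_\eta(\bA)$, $\eta\in\R$, are invertible;
\item[(c)] certain $2\times2$ matrices $\fN_\eta^\pm(\bA)(x)$ are nonsingular for
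all $\eta\in M_\infty(SO)$ and all $x$ in a lens $\fL_p\subset\C$.
\end{enumerate}
Their proof goes through a lifting theorem, the Allan-Douglas local principle,
and the two idempotents theorem. Later Mascarenhas, Santos, and Seidel settled
the case of symbols continuous on $\R$ by means of quasi-banded operators
\cite{MSS14}. In \cite{MSS16}, which is the closest work to ours and the simplest
approach known to us, they combined $\mathcal{P}$-compact operators, rich
sequences, and localization. For a wider class of symbols than ours, they
characterized the applicability of the method by the invertibility of limit
operators alone. Thus a criterion of that form is not new. Our aim is a direct
proof which needs none of this machinery.

We have to say at the outset that \textit{for $p\ne2$ the theorem of \cite{KMS10}
is false as printed}. The source of the error is \cite[Theorem~3.2]{KMS10}. The
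compression of the Riesz projection to a half-line has as its spectrum only one
boundary arc $\fA_p$ of the lens, and not the whole lens. The authors published
an erratum \cite{KMS11}. We did not have its text at hand, but as we recall it,
it corrects this statement and notes the resulting gap, so we claim no priority
for locating the error.

We prove, for every $p\in(1,\infty)$, that stability is equivalent to (a) and
(b), and that (a) implies (c) with $\fA_p$ in place of $\fL_p$. As $\fA_2=\fL_2$,
this contains the whole theorem of \cite{KMS10} for $p=2$. For $p\ne2$ it
contains the sufficiency of (a)--(c) and the necessity of (a), of (b), and of (c)
on the arc. The only remaining assertion is the necessity of (c) at the points of
$\fL_p\setminus\fA_p$, and we disprove it at each of them.

The heart of the matter is to show that, under (a) and (b), a bounded sequence
$f_n$ with $\|A_{\tau_n}f_n\|_p\to0$ and $\tau_n\to\infty$ tends to zero in norm.
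This takes three steps.
\begin{enumerate}
\item {\bf Weak convergence}: By (a), the functions $f_n$ tend weakly to zero
when viewed from each of the points $-\tau_n$, $0$, $\tau_n$.
\item {\bf Localization in frequency}: On such sequences, smooth frequency
cut-offs commute with $\cA$. By (b), every bounded frequency range of $f_n$
tends to zero.
\item {\bf Localization in space}: What is left does not feel the jumps of the
symbols, so slowly varying spatial cut-offs commute with $\cA$. Cut $f_n$ into
three pieces and use (a) again.
\end{enumerate}
The ingredients have well known origins. The homomorphisms $\fW_j$, $\fH_\eta$,
and the comparison of $\bA$ with model sequences built from them, are those of
\cite{RSS97,RSS10,KMS10}. The use of shifted compact operators in Step~2 goes
back to Silbermann's ideal \cite{Silbermann81}. Slowly varying cut-offs, with
their commutators estimated by interpolation, come from the theory of
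band-dominated operators \cite{RRS04,MSS16}. The space of bounded sequences
modulo null sequences is the Berberian-Quigley construction. Our contribution is
the order of the three steps, which makes each cut-off commute with $\cA$ just
where it is needed.

Section~\ref{sec:multipliers} contains three elementary lemmas on multipliers,
and Section~\ref{sec:algebra} introduces the limit operators. The three steps are
carried out in Section~\ref{sec:localization}. Section~\ref{sec:fiber} concerns
condition (c) only and is not needed for the criterion (a)--(b). The main
theorem, its form for finite sections, and the counterexamples are in
Section~\ref{sec:main}. No result of the papers discussed above is used in the
proofs.

\section{Fourier multipliers and commutators}\label{sec:multipliers}
\subsection{Function algebras}
Let $\chi_E$ be the characteristic function of $E$, and put
$\chi_+:=\chi_{(0,\infty)}$, $\chi_-:=1-\chi_+$. With
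$(Fu)(\xi):=(2\pi)^{-1/2}\int e^{i\xi y}u(y)\,dy$, the algebra $\cM_p$ consists of
the $b\in L^\infty(\R)$ for which $W^0(b):=F^{-1}bF$ is bounded on $L^p(\R)$. It
carries the norm of $W^0(b)$. Adjoints refer to the pairing
$\langle u,v\rangle=\int u\overline v$, so $W^0(b)^*=W^0(\overline b)$. A net of
operators converges \textit{*-strongly} if the operators and their adjoints
converge strongly. We write $[A,B]:=AB-BA$.

By a step function we mean a linear combination of $1$ and functions
$\chi_{(t,\infty)}$, $t\in\R$. The algebras $PC$ and $PC_p$ are the closures of
the step functions in $L^\infty(\R)$ and in $\cM_p$. The algebra $SO$ consists of
the bounded continuous functions whose oscillation on $[-2t,-t]\cup[t,2t]$ tends
to zero as $t\to\infty$. Let $SO^1$ be the set of $g\in SO\cap C^1(\R)$ with
$\xi g'(\xi)\to0$ as $|\xi|\to\infty$, and let $SO_p$ be its closure in $\cM_p$.
Finally, $[PC_p,SO_p]$ is the closed subalgebra of $\cM_p$ generated by $PC_p$ and
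$SO_p$.

Denote by $\cS$ the set of $g\in C^1(\R)$ such that $g$ and $(1+|\xi|)g'(\xi)$ are
bounded. Then $C_c^\infty(\R)\subset SO^1\subset\cS$. By the theorems of M.~Riesz
and Mikhlin \cite[Theorem~5.2.7]{Grafakos08}, step functions and functions in
$\cS$ belong to $\cM_r$ for all $r\in(1,\infty)$. In particular,
\[
P_\R:=W^0(\chi_-)=(I+S_\R)/2,\quad Q_\R:=W^0(\chi_+)=I-P_\R
\]
are bounded, where $(S_\R u)(x):=\frac1{\pi i}\,\mathrm{p.v.}\!\int u(t)(t-x)^{-1}dt$.
We also need Stechkin's inequality \cite[Theorem~17.1]{BKS02}:
\begin{equation}\label{eq:Stechkin}
\|m\|_{\cM_p}\le c_p\big(\|m\|_\infty+\|m'\|_1\big)\quad(m\in C^1(\R)).
\end{equation}

\subsection{Shifts and dilations}
The operators
\[
(V_su)(x):=u(x-s),\quad (U_\eta u)(x):=e^{i\eta x}u(x),\quad
(Z_\tau u)(x):=\tau^{-1/p}u(x/\tau)
\]
are invertible isometries of $L^p(\R)$. The adjoint of each is the inverse of the
corresponding isometry of $L^q(\R)$. Convolutions commute with $V_s$, and
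\begin{equation}\label{eq:affine}
Z_\tau^{-1}U_\eta W^0(b)U_\eta^{-1}Z_\tau=W^0\big(b(\eta+\cdot/\tau)\big).
\end{equation}
Hence increasing affine changes of variable preserve multiplier norms.

\begin{lemma}\label{le:strong}
Let $b$ be a step function or a function in $\cS$, and let $b_\alpha$ be a net of
functions obtained from $b$ by increasing affine changes of variable. If
$b_\alpha\to c_-\chi_-+c_+\chi_+$ uniformly on compact subsets of
$\R\setminus\{0\}$, then $W^0(b_\alpha)\to c_-P_\R+c_+Q_\R$ *-strongly on $L^p(\R)$.
\end{lemma}
\begin{proof}
Strong convergence on $L^2(\R)$ follows from Plancherel's theorem. The operators
are uniformly bounded on each $L^r(\R)$, $1<r<\infty$. So H\"older's inequality
gives convergence in $L^p(\R)$ on the dense set $C_c^\infty(\R)$. For the adjoints,
replace $b$ and $p$ by $\overline b$ and $q$.
\end{proof}

\subsection{Two kinds of commutators}
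\begin{lemma}\label{le:compact}
If $\theta\in C_c^\infty(\R)$ and $t\in\R$, then the operators
$[W^0(\theta),\chi_{(t,\infty)}I]$ and $(\chi_{(t,\infty)}-\chi_+)W^0(\theta)$ take
weakly null sequences in $L^p(\R)$ to norm null sequences.
\end{lemma}
\begin{proof}
The operator $W^0(\theta)$ is the convolution with a Schwartz function $k$. The
kernel of either operator is bounded by $|k(x-y)|$ and vanishes unless
$|x|+|y|\le|x-y|+2|t|$. It is therefore bounded by $C(1+|x|)^{-1}(1+|y|)^{-1}$. So
the image of a weakly null sequence tends to zero pointwise and is dominated by a
multiple of $(1+|x|)^{-1}\in L^p(\R)$.
\end{proof}

\begin{lemma}\label{le:slow}
If $g\in\cS$ and $\varphi'\in C_c^\infty(\R)$, then
$\|[W^0(g),\varphi(\cdot/\tau)I]\|_\cB\to0$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
These commutators are uniformly bounded on each $L^r(\R)$, $1<r<\infty$. By the
Riesz-Thorin theorem we may assume that $p=2$. Then, by \eqref{eq:affine},
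\[
\|[W^0(g),U_s]\|_\cB=\|g-g(\cdot+s)\|_\infty\le|s|\,\|g'\|_\infty.
\]
Write $\varphi'(x)=\int k(s)e^{isx}ds$ with $k\in L^1(\R)$, so that
\[
\varphi(x/\tau)=\varphi(0)+\int_\R k(s)\frac{e^{isx/\tau}-1}{is}\,ds.
\]
Insert this in $\langle[W^0(g),\varphi(\cdot/\tau)I]u,v\rangle$ with
$u,v\in C_c^\infty(\R)$. Only $x$ in the supports of $u$ and $v$ occur, so Fubini's
theorem applies. It yields the bound
$\tau^{-1}\|k\|_1\|g'\|_\infty\|u\|_2\|v\|_2$.
\end{proof}

\section{The algebra $\cA$ and its homomorphisms}\label{sec:algebra}
\subsection{Generators}
We identify an operator with the corresponding constant sequence, and write $\bI$
for the identity of $\cE$. The following sequences will be called
\textit{elementary}:
\[
\begin{array}{ll}
\bX_{k,t}:=(\chi_{(k\tau+t,\infty)}I),&
k\in\{-1,0,1\},\ t\in\R,\ kt=0;\\[1mm]
W^0(b),& b\in SO^1\ \text{ or }\ b=\chi_{(\lambda,\infty)},\ \lambda\in\R.
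\end{array}
\]
They generate $\cA$, because $\bX_{1,0}=\bX_{0,0}(\bI-\bP)$ and
$\bX_{-1,0}=\bX_{1,0}+\bP$. The adjoint of an elementary sequence is elementary.
Hence, for $\bA=(A_\tau)\in\cA$, the sequence $\bA^*:=(A_\tau^*)$ lies in the
algebra $\cA$ over $L^q(\R)$.

\subsection{Limit operators}
\begin{lemma}\label{le:limits}
For $\bA\in\cA$, $j\in\{-1,0,1\}$, and $\eta\in\R$, the limits
\[
\fW_j(\bA):=\slim_{\tau\to\infty}V_{-j\tau}A_\tau V_{j\tau},\quad
\fH_\eta(\bA):=\slim_{\tau\to\infty}Z_\tau^{-1}U_\eta A_\tau U_\eta^{-1}Z_\tau
\]
exist *-strongly. They define contractive unital homomorphisms $\cA\to\cB$, and
$\fW_j(\bA^*)=\fW_j(\bA)^*$, $\fH_\eta(\bA^*)=\fH_\eta(\bA)^*$. On elementary
sequences,
\[
\fW_j(\bX_{k,t})=
\begin{cases}
I&\text{if }k<j,\\ \chi_{(t,\infty)}I&\text{if }k=j,\\ 0&\text{if }k>j,
\end{cases}
\qquad
\fH_\eta(\bX_{k,t})=\chi_{(k,\infty)}I,
\]
\[
\fW_j(W^0(b))=W^0(b),\qquad
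\fH_\eta(W^0(b))=b(\eta^-)P_\R+b(\eta^+)Q_\R.
\]
\end{lemma}
\begin{proof}
The two conjugations turn $\bX_{k,t}$ into the multiplications by
$\chi_{((k-j)\tau+t,\infty)}$ and $\chi_{(k+t/\tau,\infty)}$, to which dominated
convergence applies. For $W^0(b)$, use shift invariance, \eqref{eq:affine}, and
Lemma~\ref{le:strong}. The sequences for which a given limit exists *-strongly
form a closed subalgebra of $\cE$. On it the limit is multiplicative,
contractive, and compatible with adjoints.
\end{proof}

\begin{lemma}\label{le:inverse}
A *-strong limit $T$ of invertible operators $T_\alpha$ with
$\|T_\alpha^{-1}\|_\cB\le M$ is invertible.
\end{lemma}
\begin{proof}
In the limit, $\|u\|_p\le M\|Tu\|_p$ and $\|v\|_q\le M\|T^*v\|_q$ for all $u,v$.
\end{proof}

Undoing the conjugations, we obtain contractive homomorphisms $\cA\to\cE$,
\[
\pi_j(\bA):=\big(V_{j\tau}\fW_j(\bA)V_{-j\tau}\big),\quad
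\kappa_\eta(\bA):=\big(U_\eta^{-1}Z_\tau\fH_\eta(\bA)Z_\tau^{-1}U_\eta\big).
\]
If $\fW_j(\bA)$ or $\fH_\eta(\bA)$ is invertible, then the corresponding
\textit{model sequence} $\pi_j(\bA)$ or $\kappa_\eta(\bA)$ is invertible in $\cE$,
and the two inverses have the same norm.

\section{Localization}\label{sec:localization}
\subsection{Passing from the generators to the algebra}
Fix a sequence $\tau_n\to\infty$. Let $Y_0$ be the space of bounded sequences
$f=(f_n)$ in $L^p(\R)$, modulo norm null sequences, with
$\|f\|:=\limsup\|f_n\|_p$. The algebra $\cE$ acts contractively on $Y_0$ by
$\bA f:=(A_{\tau_n}f_n)$. We denote the kernel of this action by $\ker\bA$.
Consider the subspaces
\[
\begin{split}
Y_1&:=\big\{f\in Y_0:\ V_{-j\tau_n}f_n\to0\text{ weakly for }j=-1,0,1\big\},\\
Y_2&:=\big\{f\in Y_1:\ W^0(\theta)f=0\text{ for all }\theta\in C_c^\infty(\R)\big\}.
\end{split}
\]
For a subspace $Y\subset Y_0$ and $\bB\in\cE$, put
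$\|\bB\|_Y:=\sup\{\|\bB f\|:f\in Y,\ \|f\|\le1\}$.

\begin{lemma}\label{le:generators}
Let $Y\subset Y_0$ be an $\cA$-invariant subspace.
\begin{enumerate}
\item[{\rm(a)}]
Let $\bC\in\cE$. If $[\bA,\bC]$ vanishes on $Y$ for all elementary $\bA$, then it
does so for all $\bA\in\cA$.
\item[{\rm(b)}]
Let $\bC_\delta$, $\delta>0$, be a bounded family of sequences as in {\rm(a)}, and
let $\pi:\cA\to\cE$ be a bounded homomorphism. If
$\|(\bA-\pi(\bA))\bC_\delta\|_Y\to0$ as $\delta\to0$ for all elementary $\bA$, then
this holds for all $\bA\in\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case the sequences $\bA$ with the stated property form a closed subspace
of $\cA$. It is a subalgebra because, on $Y$,
\begin{align*}
[\bA\bB,\bC]&=\bA[\bB,\bC]+[\bA,\bC]\bB,\\
(\bA\bB-\pi(\bA\bB))\bC_\delta&=
(\bA-\pi(\bA))\bC_\delta\bB+\pi(\bA)(\bB-\pi(\bB))\bC_\delta.\qedhere
\end{align*}
\end{proof}

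\subsection{Weak convergence}
\begin{proposition}\label{pr:step1}
The space $Y_1$ is $\cA$-invariant. If $\bA\in\cA$ and the three operators
$\fW_j(\bA)$ are invertible, then $\ker\bA\subset Y_1$.
\end{proposition}
\begin{proof}
For $\bA\in\cA$, $f\in Y_0$, and $v\in L^q(\R)$, the strong convergence of the
adjoints in Lemma~\ref{le:limits} gives
\[
\langle V_{-j\tau_n}A_{\tau_n}f_n,v\rangle=
\langle V_{-j\tau_n}f_n,\fW_j(\bA)^*v\rangle+o(1).
\]
This proves the invariance. If $\bA f=0$, the left side tends to zero. If also
each $\fW_j(\bA)^*$ is onto, it follows that $f\in Y_1$.
\end{proof}

\subsection{Localization in frequency}
\begin{proposition}\label{pr:step2}
The space $Y_2$ is $\cA$-invariant. If $\bA\in\cA$ and all operators
$\fH_\eta(\bA)$, $\eta\in\R$, are invertible, then $Y_1\cap\ker\bA\subset Y_2$.
\end{proposition}
\begin{proof}
Let $\theta\in C_c^\infty(\R)$. Then $W^0(\theta)\in\cA$ commutes with all
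convolutions, and
\[
[W^0(\theta),\bX_{k,t}]=
\big(V_{k\tau}[W^0(\theta),\chi_{(t,\infty)}I]V_{-k\tau}\big)
\]
vanishes on $Y_1$ by Lemma~\ref{le:compact}. By Lemma~\ref{le:generators}(a),
$W^0(\theta)$ commutes with $\cA$ on $Y_1$. Hence $Y_2$ is $\cA$-invariant, and
$Y_1\cap\ker\bA$ is invariant under $W^0(\theta)$.

Fix $\eta\in\R$ and $\omega\in C_c^\infty(\R)$ with $\omega=1$ on $[-1,1]$. Put
$\omega_\delta(\xi):=\omega((\xi-\eta)/\delta)$ and $\bC_\delta:=W^0(\omega_\delta)$.
The norm of $\bC_\delta$ does not depend on $\delta$. We claim that
\begin{equation}\label{eq:model}
\lim_{\delta\to0}\|(\bA-\kappa_\eta(\bA))\bC_\delta\|_{Y_1}=0\quad(\bA\in\cA).
\end{equation}
By Lemma~\ref{le:generators}(b), only elementary sequences need to be checked.
For $\bA=\bX_{k,t}$, the sequence in \eqref{eq:model} is
$(V_{k\tau}(\chi_{(t,\infty)}-\chi_+)W^0(\omega_\delta)V_{-k\tau})$, which vanishes
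on $Y_1$ by Lemma~\ref{le:compact}. For $\bA=W^0(b)$ it is $W^0(m_\delta)$, where
\[
m_\delta:=\big(b-b(\eta^-)\chi_{(-\infty,\eta)}
-b(\eta^+)\chi_{(\eta,\infty)}\big)\omega_\delta.
\]
If $b=\chi_{(\lambda,\infty)}$, then $m_\delta=0$ for small $\delta$. If
$b\in SO^1$, then $m_\delta=(b-b(\eta))\omega_\delta$ satisfies
$\|m_\delta\|_\infty+\|m_\delta'\|_1=O(\delta)$, and \eqref{eq:Stechkin} applies.
This proves \eqref{eq:model}.

Now let $M:=\|\fH_\eta(\bA)^{-1}\|_\cB$, and choose $\delta$ so that the norm in
\eqref{eq:model} is at most $1/(2M)$. Take $f\in Y_1\cap\ker\bA$ and
$\theta\in C_c^\infty(\eta-\delta,\eta+\delta)$. Then $h:=W^0(\theta)f$ lies in
$Y_1\cap\ker\bA$ and $\bC_\delta h=h$. Therefore
\[
\|h\|\le M\|\kappa_\eta(\bA)h\|
=M\|(\bA-\kappa_\eta(\bA))\bC_\delta h\|\le\|h\|/2,
\]
that is, $h=0$. By a partition of unity, every function in $C_c^\infty(\R)$ is a
finite sum of such functions $\theta$, for various $\eta$. Thus $f\in Y_2$.
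\end{proof}

\subsection{Localization in space}
\begin{proposition}\label{pr:step3}
If $\bA\in\cA$ and the three operators $\fW_j(\bA)$ are invertible, then
$Y_2\cap\ker\bA=\{0\}$.
\end{proposition}
\begin{proof}
Write $1=\varphi_{-1}+\varphi_0+\varphi_1$ with smooth functions supported in
$(-\infty,-1/4)$, $(-3/4,3/4)$, and $(1/4,\infty)$, respectively. Put
$\Phi_j:=(\varphi_j(\cdot/\tau)I)$.

The sequence $\Phi_j$ commutes with $\bX_{k,t}$. By Lemma~\ref{le:slow}, it
commutes on $Y_0$ with $W^0(g)$ for all $g\in\cS$. For $b=\chi_{(\lambda,\infty)}$,
take $\theta\in C_c^\infty(\R)$ equal to $1$ near $\lambda$. Then
$g:=b(1-\theta)\in\cS$ and $W^0(b)=W^0(g)+W^0(b)W^0(\theta)$. If $f\in Y_2$, then
$W^0(\theta)$ annihilates $f$, and hence also $\Phi_jf$. So
\[
W^0(b)\Phi_jf=W^0(g)\Phi_jf=\Phi_jW^0(g)f=\Phi_jW^0(b)f.
\]
By Lemma~\ref{le:generators}(a), $\Phi_j$ commutes with $\cA$ on $Y_2$.

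Next, $\pi_j$ fixes $W^0(b)$ and $\bX_{j,t}$. For $k\ne j$, the terms of
$(\bX_{k,t}-\pi_j(\bX_{k,t}))\Phi_j$ vanish when $\tau>4|t|$, by the choice of the
supports. Lemma~\ref{le:generators}(b) with $\bC_\delta:=\Phi_j$ for all $\delta$
shows that $(\bA-\pi_j(\bA))\Phi_j$ vanishes on $Y_2$. Thus, for
$f\in Y_2\cap\ker\bA$,
\[
\pi_j(\bA)\Phi_jf=\bA\Phi_jf=\Phi_j\bA f=0.
\]
Since $\pi_j(\bA)$ is invertible, $\Phi_jf=0$. Summing over $j$ gives $f=0$.
\end{proof}

\section{Matrix symbols over the fiber $M_\infty(SO)$}\label{sec:fiber}
\subsection{Circular arcs and the Mellin symbol}
For $s\in(1,\infty)$, consider the circular arc
\[
\fA_s:=\{0,1\}\cup\big\{x\in\C\setminus\{0,1\}:\ e^{-2\pi i/s}x/(x-1)>0\big\}.
\]
The lens $\fL_p$ is the union of the arcs $\fA_s$ with $s$ between $p$ and $q$,
inclusive. Thus $\fL_2=\fA_2=[0,1]$, while $1/2\in\fL_p\setminus\fA_p$ for $p\ne2$.
Let $R$ be a continuous branch of $\sqrt{x(1-x)}$ on $\fL_p$, let $I_2$ be the
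$2\times2$ identity matrix, and put
\[
\Pi:=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad
E(x):=\begin{bmatrix}x&R(x)\\R(x)&1-x\end{bmatrix}.
\]
Let $\cD$ be the closed subalgebra of $\cB$ generated by $I$, $\chi_+I$, and $P_\R$.
The next lemma is classical (cf.\ \cite{Duduchava79}). We include the proof since
the difference between the arc and the lens matters here.

\begin{lemma}\label{le:Mellin}
\begin{enumerate}
\item[{\rm(a)}]
There is a bounded unital homomorphism $\sigma:\cD\to C(\fA_p,\C^{2\times2})$ with
$\sigma(\chi_+I)=\Pi$ and $\sigma(P_\R)=E$. If $T\in\cD$ is invertible in $\cB$,
then $\det\sigma(T)$ has no zeros on $\fA_p$.
\item[{\rm(b)}]
The spectrum of $\chi_+P_\R\chi_+I$ in $\cB$ is $\fA_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The isometry $u\mapsto e^{y/p}(u(e^y),u(-e^y))$ of $L^p(\R)$ onto
$L^p(\R,\C^2)$ turns dilations into shifts. A bounded shift invariant operator on
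$L^p(\R)$ has the form $W^0(m)$ with $\|m\|_\infty\le\|W^0(m)\|_\cB$
\cite{Hormander60}. So every operator commuting with all $Z_\tau$ has a symbol in
$L^\infty(\R)^{2\times2}$, and the symbol map is a bounded unital homomorphism.

The symbol of $\chi_+I$ is $\Pi$. The two columns of $S_\R$ become convolutions
with $\frac1{\pi i}(k_-,k_+)$ and $-\frac1{\pi i}(k_+,k_-)$, where
$k_\pm(y):=e^{y/p}/(1\pm e^y)$. With $z:=1/p+i\xi$, Euler's integrals give
\[
\mathrm{p.v.}\!\int_\R k_-(y)e^{i\xi y}dy=\pi\cot\pi z,\quad
\int_\R k_+(y)e^{i\xi y}dy=\frac{\pi}{\sin\pi z}.
\]
Hence $P_\R$ has the symbol
\[
\begin{bmatrix}x&i\rho\\-i\rho&1-x\end{bmatrix},\quad
x=x(\xi):=\frac{1-i\cot\pi z}2,\quad \rho:=\frac1{2\sin\pi z}.
\]
Since $x/(x-1)=e^{2\pi iz}$, the map $\xi\mapsto x$ is a homeomorphism of
$[-\infty,\infty]$ onto $\fA_p$. Since $\rho^2=x(1-x)\ne0$ for $\xi\in\R$, we have
$R(x)=\varepsilon\rho$ with a fixed sign $\varepsilon$. Conjugation by
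$\diag(1,i\varepsilon)$ fixes $\Pi$ and turns the above matrix into $E(x)$. This
defines $\sigma$.

If $T\in\cD$ is invertible, then $T^{-1}$ also commutes with the dilations, and so
has a bounded symbol. Thus $|\det\sigma(T)|$ is bounded away from zero almost
everywhere on $\fA_p$ and, by continuity, everywhere.

(b) The symbol is $\diag(x,0)$, so the spectrum contains $\fA_p$ by (a). If
$\lambda\notin\fA_p$, then $\lambda\ne0$, and $(x(\xi)-\lambda)^{-1}$ is bounded and
has an integrable derivative. By \eqref{eq:Stechkin},
$\diag((x-\lambda)^{-1},-\lambda^{-1})$ is the symbol of a bounded inverse of
$\chi_+P_\R\chi_+I-\lambda I$.
\end{proof}

\subsection{The homomorphisms $\fN_\eta^\pm$}
The fiber $M_\infty(SO)$ is the set of characters of $SO$ that vanish on
$C_0(\R)$. For $\eta\in M_\infty(SO)$, let $b\mapsto b_\eta(\pm\infty)$ be the
characters of $[PC_p,SO_p]$ that equal $b\mapsto b(\pm\infty)$ on $PC_p$ and $\eta$
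on $SO_p$. The matrices in condition (c) are prescribed in \cite{KMS10}, for
$x\in\fL_p$, by
\begin{equation}\label{eq:N}
\begin{gathered}
\fN_\eta^\pm(\bP)(x)=\Pi,\qquad \fN_\eta^\pm(aI)(x)=a(\pm\infty)I_2,\\
\fN_\eta^\pm(W^0(b))(x)=b_\eta(\pm\infty)E(x)+b_\eta(\mp\infty)(I_2-E(x)).
\end{gathered}
\end{equation}

\begin{proposition}\label{pr:N}
For $\eta\in M_\infty(SO)$, formulas \eqref{eq:N} extend to bounded homomorphisms
$\fN_\eta^\pm:\cA\to C(\fA_p,\C^{2\times2})$. If $\fW_{\pm1}(\bA)$ is invertible,
then $\det\fN_\eta^\pm(\bA)$ has no zeros on $\fA_p$.
\end{proposition}
\begin{proof}
As $SO$ is a $C^*$-algebra of functions on $\R$, the point evaluations are dense
in its maximal ideal space. So there is a net $t_\alpha$ with
$|t_\alpha|\to\infty$ and $g(t_\alpha)\to\eta(g)$ for all $g\in SO$. By the
definition of $SO$, we may take $t_\alpha>0$, and then $g(t_\alpha\xi)\to\eta(g)$
uniformly on compact subsets of $\R\setminus\{0\}$.

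We have $Z_tW^0(b)Z_t^{-1}=W^0(b(t\,\cdot))$, and each $\fW_{\pm1}(\bX_{k,t})$ is
one of the dilation invariant operators $0$, $I$, $\chi_+I$. By
Lemma~\ref{le:strong}, the *-strong limits
\[
\fT^\pm(\bA):=\slim_\alpha Z_{t_\alpha}\fW_{\pm1}(\bA)Z_{t_\alpha}^{-1}
\]
exist for elementary $\bA$, and hence for all $\bA\in\cA$. They define contractive
homomorphisms $\cA\to\cD$ with
\[
\fT^\pm(\bP)=\chi_\mp I,\quad \fT^\pm(aI)=a(\pm\infty)I,\quad
\fT^\pm(W^0(b))=b_\eta(-\infty)P_\R+b_\eta(+\infty)Q_\R.
\]
Conjugation by the flip $(Ju)(y):=u(-y)$ interchanges $\chi_+I$ with $\chi_-I$ and
$P_\R$ with $Q_\R$. Therefore
\[
\fN_\eta^-(\bA):=\sigma(\fT^-(\bA)),\quad
\fN_\eta^+(\bA):=\sigma(J\,\fT^+(\bA)J)
\]
satisfy \eqref{eq:N}. If $\fW_{\pm1}(\bA)$ is invertible, then so is $\fT^\pm(\bA)$
by Lemma~\ref{le:inverse}, and Lemma~\ref{le:Mellin}(a) applies.
\end{proof}

\section{Main result and its sharpness}\label{sec:main}
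\subsection{Main result}
\begin{theorem}\label{th:main}
Let $1<p<\infty$. A sequence $\bA\in\cA$ is stable if and only if
\begin{enumerate}
\item[{\rm(a)}]
$\fW_{-1}(\bA)$, $\fW_0(\bA)$, and $\fW_1(\bA)$ are invertible in $\cB$, and
\item[{\rm(b)}]
$\fH_\eta(\bA)$ is invertible in $\cB$ for every $\eta\in\R$.
\end{enumerate}
Moreover, {\rm(a)} implies that
\begin{enumerate}
\item[{\rm(c$'$)}]
$\det\fN_\eta^\pm(\bA)(x)\ne0$ for all $\eta\in M_\infty(SO)$ and all $x\in\fA_p$.
\end{enumerate}
Hence stability is also equivalent to the three conditions {\rm(a)}, {\rm(b)},
{\rm(c$'$)}.
\end{theorem}
\begin{proof}
\textit{Necessity.} If $\bA$ is stable, then Lemmas~\ref{le:limits} and
\ref{le:inverse} give (a) and (b). By Proposition~\ref{pr:N}, (a) implies (c$'$).

\textit{Sufficiency.} Assume (a) and (b). We claim that, for some $c>0$ and all
large $\tau$, one has $\|A_\tau u\|_p\ge c\|u\|_p$ for all $u$. Otherwise there are
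$\tau_n\to\infty$ and unit vectors $f_n$ with $\|A_{\tau_n}f_n\|_p\to0$. Then
$f=(f_n)$ is a nonzero element of $\ker\bA$. But $f\in Y_1$ by
Proposition~\ref{pr:step1}, so $f\in Y_2$ by Proposition~\ref{pr:step2}, and so
$f=0$ by Proposition~\ref{pr:step3}. This contradiction proves the claim.

By Lemma~\ref{le:limits}, the sequence $\bA^*$ satisfies (a) and (b) on $L^q(\R)$,
so the claim holds for it too. Thus, for large $\tau$, the operator $A_\tau$ is
invertible and $\|A_\tau^{-1}\|_\cB\le1/c$.
\end{proof}

\subsection{The finite section method}
\begin{corollary}\label{co:fsm}
Let $A$ belong to the closed subalgebra of $\cB$ generated by $aI$, $a\in PC$, and
$W^0(b)$, $b\in[PC_p,SO_p]$, and let $\bA$ be the constant sequence $(A)$. The
finite section method applies to $A$ if and only if the operators
\[
A,\quad \chi_+\fW_{-1}(\bA)\chi_+I+\chi_-I,\quad
\chi_-\fW_1(\bA)\chi_-I+\chi_+I,
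\]
and $P_1\fH_\eta(\bA)P_1+Q_1$ for all $\eta\in\R$ are invertible.
\end{corollary}
\begin{proof}
These are the images of $(P_\tau AP_\tau+Q_\tau)\in\cA$ under $\fW_0$, $\fW_{-1}$,
$\fW_1$, and $\fH_\eta$. Apply Theorem~\ref{th:main} and Polski's theorem.
\end{proof}

\subsection{The arc cannot be replaced by the lens}
For $p=2$, condition (c$'$) is condition (c) of \cite[Theorem~11.1]{KMS10}. From
now on, let $p\ne2$. The sequences below are polynomials in the generators, so
their matrices at any $x\in\fL_p$ are determined by \eqref{eq:N}.

\begin{proposition}\label{pr:counter}
Let $\bB:=(\chi_{(\tau,\infty)}P_\R\chi_{(\tau,\infty)}I)\in\cA$. For every
$\lambda\in\fL_p\setminus\fA_p$, for instance $\lambda=1/2$, the sequence
$\bB-\lambda\bI$ is stable, although
$\det\fN_\eta^+(\bB-\lambda\bI)(\lambda)=0$ for all $\eta\in M_\infty(SO)$.
\end{proposition}
\begin{proof}
The terms of $\bB-\lambda\bI$ are $V_\tau(\chi_+P_\R\chi_+I-\lambda I)V_{-\tau}$. By
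Lemma~\ref{le:Mellin}(b) they are invertible, and all the inverses have the same
norm. On the other hand, $\bB=\bX_{1,0}P_\R\bX_{1,0}$ with
$\bX_{1,0}=\chi_+(\bI-\bP)$. So \eqref{eq:N} gives
\[
\fN_\eta^+(\bB)(x)=(I_2-\Pi)(I_2-E(x))(I_2-\Pi)=\diag(0,x).\qedhere
\]
\end{proof}

The spectrum $\fA_p$ of $\bB$ in $\cE$ does not separate the plane, so it is also
the spectrum of $\bB$ in $\cA$. Consequently, for $x\in\fL_p\setminus\fA_p$, the
formulas for $\fN_\eta^+(\cdot)(x)$ do not even extend to a homomorphism on $\cA$.

Finally, condition (c) also fails to be necessary for finite sections of a single
operator, that is, in \cite[Theorem~11.2]{KMS10}.

\begin{example}
Put $\alpha:=1/p$ if $p>2$ and $\alpha:=-1/q$ if $p<2$. Let
\[
c_1:=e^{2\pi i\alpha}=e^{2\pi i/p},\quad c_2:=e^{\pi i\alpha},\quad
A:=P_\R(c_1\chi_-+c_2\chi_+)I+Q_\R.
\]
We use the following case of the Gohberg-Krupnik theorem
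\cite[Chap.~9, Theorem~4.1]{GK92}. Join $1$ to $c_1$, $c_1$ to $c_2$, and $c_2$ to
$1$ by arcs of the form $z_1(1-x)+z_2x$, $x\in\fA_p$. If the resulting closed curve
avoids the origin and has winding number zero, then the compression of $A$ to
$L^p(-1,1)$ is invertible.

For $-1/p<\delta<1/q$, the function $1-x+e^{2\pi i\delta}x$ has no zeros on $\fA_p$.
By continuity in $\delta$, its argument changes by $2\pi\delta$ as $x$ runs from $0$
to $1$. Our three arcs correspond to $\delta=\alpha,-\alpha/2,-\alpha/2$. These
numbers lie in the stated interval and have sum zero. Hence $P_1AP_1+Q_1$ is
invertible, and the sequence
\[
(P_\tau AP_\tau+Q_\tau)=\big(Z_\tau(P_1AP_1+Q_1)Z_\tau^{-1}\big)
\]
is stable. By Theorem~\ref{th:main}, $A$ is invertible, so the finite section
method applies to $A$. However, by \eqref{eq:N}, $\det\fN_\eta^-$ of this sequence
equals $1-x+c_1x$, which vanishes at $x=1/(1-c_1)\in\fA_q\subset\fL_p$.
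\end{example}

\begin{thebibliography}{99}

\bibitem{BKS02}
A.~B\"ottcher, Yu.~I.~Karlovich, and I.~M.~Spitkovsky,
\textit{Convolution Operators and Factorization of Almost Periodic Matrix
Functions}. Birkh\"auser, Basel, 2002.

\bibitem{Duduchava79}
R.~Duduchava,
\textit{Integral Equations with Fixed Singularities}. Teubner, Leipzig, 1979.

\bibitem{GK92}
I.~Gohberg and N.~Krupnik,
\textit{One-Dimensional Linear Singular Integral Equations}, Vols.~I, II.
Birkh\"auser, Basel, 1992.

\bibitem{Grafakos08}
L.~Grafakos,
\textit{Classical Fourier Analysis}, 2nd ed. Springer, New York, 2008.

\bibitem{HRS95}
R.~Hagen, S.~Roch, and B.~Silbermann,
\textit{Spectral Theory of Approximation Methods for Convolution Equations}.
Birkh\"auser, Basel, 1995.

\bibitem{Hormander60}
L.~H\"ormander,
\textit{Estimates for translation invariant operators in $L^p$ spaces}.
Acta Math. \textbf{104} (1960), 93--140.

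\bibitem{KMS10}
A.~Yu.~Karlovich, H.~Mascarenhas, and P.~A.~Santos,
\textit{Finite section method for a Banach algebra of convolution type operators
on $L^p(\R)$ with symbols generated by $PC$ and $SO$}.
Integral Equations Operator Theory \textbf{67} (2010), 559--600.
Statement numbers refer to arXiv:0909.3821.

\bibitem{KMS11}
A.~Yu.~Karlovich, H.~Mascarenhas, and P.~A.~Santos,
\textit{Erratum to: Finite section method for a Banach algebra of convolution
type operators on $L^p(\R)$ with symbols generated by $PC$ and $SO$}.
Integral Equations Operator Theory \textbf{69} (2011), 447--449.

\bibitem{MSS14}
H.~Mascarenhas, P.~A.~Santos, and M.~Seidel,
\textit{Quasi-banded operators, convolutions with almost periodic or
quasi-continuous data, and their approximations}.
J. Math. Anal. Appl. \textbf{418} (2014), 938--963.

\bibitem{MSS16}
H.~Mascarenhas, P.~A.~Santos, and M.~Seidel,
\textit{Approximation sequences on Banach spaces: a rich approach}.
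arXiv:1603.06210 (2016).

\bibitem{RRS04}
V.~Rabinovich, S.~Roch, and B.~Silbermann,
\textit{Limit Operators and Their Applications in Operator Theory}.
Birkh\"auser, Basel, 2004.

\bibitem{RSS97}
S.~Roch, P.~A.~Santos, and B.~Silbermann,
\textit{Finite section method in some algebras of multiplication and convolution
operators and a flip}. Z. Anal. Anwendungen \textbf{16} (1997), 575--606.

\bibitem{RSS10}
S.~Roch, P.~A.~Santos, and B.~Silbermann,
\textit{A sequence algebra of finite sections, convolution and multiplication
operators on $L^p(\R)$}. Numer. Funct. Anal. Optim. \textbf{31} (2010), 45--77.

\bibitem{Silbermann81}
B.~Silbermann,
\textit{Lokale Theorie des Reduktionsverfahrens f\"ur Toeplitzoperatoren}.
Math. Nachr. \textbf{104} (1981), 137--146.

\end{thebibliography}

\end{document}
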